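\documentclass[12pt,final]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[utf8]{inputenc}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Varent}{\mathrm{Varent}}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Concentration of information under non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
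Hermon, Huang, Pedrotti and Salez proved that the varentropy of a reversible, conjugacy-invariant random walk is at most a constant times that of the free Abelian walk with the same rates, and raised the problem of extending this beyond groups. We show that non-negative Bakry-\'Emery curvature of the chain and of its time reversal is enough. The resulting inequality has an optimal constant and does not need reversibility. It holds on groups, on finite transitive spaces, and for an arbitrary chain after averaging over the initial state. We also show that this average cannot be replaced by a maximum: even for symmetric chains, the worst-case varentropy is not bounded by any polynomial in the degree $d$. On unweighted graphs, in contrast, it is $O(d^2)$ from every vertex at all times, and $O(d)$ at most time scales.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Fluctuations of the information content}
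If a random variable $X$ has density $f$ with respect to some reference measure, its \emph{varentropy} is $\Varent(X):=\Var(\log f(X))$. This number measures how far $X$ is from being uniform on a set of typical outcomes, and thereby quantifies the Asymptotic Equipartition Property. It is additive over independent coordinates, so one may hope that it is of the order of the dimension in much greater generality. Bobkov and Madiman \cite{BM} confirmed this for log-concave vectors in $\dR^d$, where the optimal bound is $\Varent(X)\le d$; see \cite{FMW}.

On discrete spaces, the question became important when varentropy was linked to the cutoff phenomenon \cite{S}. Hermon, Huang, Pedrotti and Salez \cite{HHPS} considered the continuous-time random walk on a group with a symmetric, conjugacy-invariant step law $\mu=\sum_{i=1}^d\mu_i(\delta_{e_i}+\delta_{e_i^{-1}})$. Their main theorem reads
\begin{equation}
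\label{prior}
\Varent(X_t)\ \le\ 43\sum_{i=1}^d\cV(\mu_it),\qquad\text{where}\quad \cV(s):=s\log^2\left(1+\frac1{\sqrt s}\right),
\end{equation}
and they also obtain $\Varent(X_t)\le 16d$. The right-hand side of (\ref{prior}) has the order of the varentropy of the corresponding walk on $\dZ^d$, so this is an \emph{approximate tensorization} inequality. Conjugacy invariance enters their proof twice: it implies non-negative curvature, and it allows one to insert a step into a trajectory. They leave open the extension of (\ref{prior}) beyond groups, which is the subject of this paper.

\subsection{Setup and main results}
Let $P$ be a stochastic matrix on a countable set $\dX$, with a positive invariant measure $\pi$ and adjoint $P^\star(x,y):=\pi(y)P(y,x)/\pi(x)$. Let $(X_t)_{t\ge0}$ be the chain with generator $L:=P-\mathrm{Id}$ and semi-group $P_t:=e^{tL}$. Its varentropy from the initial state $o$ is
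\[
\Varent_o(X_t)\ :=\ \Var_o\left(\log\frac{P_t(o,X_t)}{\pi(X_t)}\right).
\]
We use the standard operators of Bakry-\'Emery theory \cite{BGL},
\[
\Gamma(f,g)(x):=\frac12\sum_{y}P(x,y)(f(y)-f(x))(g(y)-g(x)),\qquad \Gamma_2f:=\frac12L\Gamma f-\Gamma(f,Lf),
\]
where $\Gamma f:=\Gamma(f,f)$. We call $P$ \emph{non-negatively curved} if $\Gamma_2f\ge0$ for all bounded $f$. The following is assumed throughout.

\begin{assumption}[Non-negative curvature]\label{as}
Both $P$ and $P^\star$ are non-negatively curved.
\end{assumption}

For reversible chains this is a single condition. It holds for all conjugacy-invariant random walks, reversible or not \cite[Theorem 2]{HHPS}. Our main estimate involves the function
\[
\cW(s)\ :=\ 4s\,\arsinh^2\left(\frac{1}{2\sqrt s}\right),\qquad \cW(0):=0,
\]
which satisfies $\cV\le\cW\le\min\{1,4\cV\}$.

\begin{theorem}[Main estimate]\label{th:main}
Let $t\ge0$.
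\begin{enumerate}[(i)]
\item If $\pi$ is a probability measure, then
\[
\sum_{o\in\dX}\pi(o)\,\Varent_o(X_t)\ \le\ \sum_{x\in\dX}\pi(x)\sum_{y\ne x}\cW\left(tP^\star(x,y)\right).
\]
\item If $\dX$ is a group, $P(x,y)=\mu(x^{-1}y)$ and $\pi$ is the counting measure, then for every $o$,
\[
\Varent_o(X_t)\ \le\ \sum_{z\ne \id}\cW\left(t\mu(z)\right).
\]
\end{enumerate}
\end{theorem}

When the chain is transitive, $\Varent_o(X_t)$ does not depend on $o$, and we obtain the following discrete version of the Bobkov-Madiman estimate.

\begin{corollary}[Transitive graphs]
For simple random walk on a finite, vertex-transitive, non-negatively curved graph of degree $d$, we have $\Varent_o(X_t)\le d\,\cW(t/d)\le d$.
\end{corollary}

\begin{remark}[Constants]
In the setting of \cite{HHPS}, part (ii) replaces the constants $43$ and $16$ by $8$ and $2$. The prefactor $1$ in Theorem \ref{th:main} cannot be lowered: for any non-trivial finite chain, both sides of (i) are equivalent to $t\log^2t\,\sum_x\pi(x)(1-P(x,x))$ as $t\to0$.
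\end{remark}

It is natural to ask for a bound valid from \emph{every} initial state. Some restriction is needed: the Ehrenfest urn with $n$ balls has degree $2$, but from an endpoint it has the varentropy of the $n$-dimensional hypercube. We first consider the \emph{walk on a graph} with degrees at most $d$, defined by $P(x,y)=1/d$ for adjacent $x,y$, the remaining mass being put on the diagonal. Here $\pi$ is the counting measure, and Assumption \ref{as} is the usual condition $\mathrm{CD}(0,\infty)$ for the graph Laplacian. The letter $c$ denotes a universal constant, whose value may change from one occurrence to the next.

\begin{theorem}[Every vertex of a graph]\label{th:graph}
Consider the walk on a connected, finite or infinite, non-negatively curved graph with degrees at most $d$, where $d\ge 2$. For every vertex $o$,
\begin{eqnarray*}
\forall t\ge0,\qquad \Varent_o(X_t) & \le & c\,d\,\min\left\{d,\ \log^3d+\log(1+t)\right\};\\
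\forall T\ge cd^7,\qquad \frac{1}{\log T}\int_T^{T^2}\Varent_o(X_t)\,\frac{{\rm d}t}{t} & \le & c\,d.
\end{eqnarray*}
\end{theorem}

The Euclidean lattices show that the second bound has the optimal order. The first is optimal up to logarithmic factors for $t$ polynomial in $d$. We do not know whether the uniform bound $O(d^2)$ can be improved to $O(d)$. The same proof gives an estimate in terms of the Bakry-\'Emery dimension, with no restriction on $\pi$.

\begin{theorem}[Finite dimension]\label{th:dim}
Let $P$ be irreducible and reversible, with all non-zero off-diagonal entries at least $1/\Delta$, where $\Delta\ge2$. Assume that $(Lf)^2\le n\,\Gamma_2f$ for some $n\ge1$ and all bounded $f$. Then, for all $o$ and $t$,
\[
\Varent_o(X_t)\ \le\ c\,n\log^2\Delta.
\]
In the setting of Theorem \ref{th:graph}, the factor $\log^2\Delta$ can be removed when $t\ge cd^7$.
\end{theorem}

The order $n\log^2\Delta$ is attained. Indeed, let $n\ge 2$ independent bits start from $0$, jump to $1$ at rate $1/n$ and jump back at rate $1/\Delta\le1/n^2$. This chain satisfies the hypothesis with dimension $4n$, and its varentropy at time $n$ has order $n\log^2\Delta$.

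One might now expect Theorem \ref{th:main} to hold from every initial state, up to a constant, whenever $\pi$ is uniform. This would be the literal extension of (\ref{prior}), which allows arbitrary rates. Our last result shows that it is false, by more than any power of the degree.

\begin{theorem}[Averaging is necessary]\label{th:counter}
For every $k\ge1$ there is $c_k>0$ with the following property. For arbitrarily large $d$, there is a finite, irreducible, symmetric, non-negatively curved $P$ with at most $d$ non-zero off-diagonal entries per row, such that
\[
\sup_{o,t}\ \Varent_o(X_t)\ \ge\ c_k\,d^k.
\]
\end{theorem}

For these same chains, Theorem \ref{th:main} bounds the average over $o$ by $d$ at all times.

\subsection{Relation to earlier work}
The first varentropy estimate under non-negative curvature is due to Salez \cite{S}. It has order $t\log^2\Delta$, for $t$ at least a quarter of the diameter. Theorem \ref{th:dim} replaces the time by the dimension. Pedrotti and Salez \cite{PS} then compared the varentropy with the entropy production, at the cost of a factor $t\log\Delta$, and Blachar, Hermon and Salez \cite{BHS} refined this comparison on Abelian groups. These comparisons are designed for cutoff, and we claim no improvement on the resulting cutoff criteria. The first half of our Proposition \ref{pr:chain} is a variant of the one in \cite{PS}.

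Our worst-case bounds also rely on recent progress on volume doubling for non-negatively curved graphs. We use the modified heat equation of M\"unch \cite{M} and an inequality of Guo, Huang and Huang \cite{GHH}. By a theorem of Blachar, Pajot and Salez \cite{BPS}, edge-regular graphs with non-negative curvature have finite dimension, so Theorem \ref{th:dim} applies to them. Ding, Liu and Zhou \cite{DLZ} proved a Li-Yau inequality for non-negatively curved reversible chains with $\Delta$ and $\sup\pi/\inf\pi$ finite. Once integrated against the heat kernel, it bounds the varentropy uniformly in time by an unspecified function of those two parameters. Theorem \ref{th:graph} makes this dependence quadratic for graphs, and Theorem \ref{th:main} involves neither parameter. In the continuous setting, a dimensional bound on the varentropy of heat kernels appears in the work of Bamler on Ricci flow \cite{B}.

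\section{Proof of Theorem \ref{th:main}}
As in \cite{HHPS}, the local Poincar\'e inequality reduces the problem to a gradient estimate for the logarithm of the heat kernel. By duality, we move this gradient onto the \emph{starting point} of the reversed chain. There it is controlled by the reverse Poincar\'e inequality, with no need for any surgery on trajectories.

\subsection{Local Poincar\'e inequalities}
We recall some classical facts \cite{BGL}. For bounded $f$, differentiating $s\mapsto P_s\Gamma P_{t-s}f$ gives
\begin{equation}
\label{commute}
P_t\Gamma f-\Gamma P_tf\ =\ 2\int_0^tP_s\Gamma_2P_{t-s}f\,{\rm d}s\ \ge\ 0.
\end{equation}
Since $P_t(f^2)-(P_tf)^2=2\int_0^tP_s\Gamma P_{t-s}f\,{\rm d}s$, it follows that
\begin{equation}
\label{poincare}
2t\,\Gamma P_tf(x)\ \le\ \Var_x\left(f(X_t)\right)\ \le\ 2t\,\EE_x\left[\Gamma f(X_t)\right].
\end{equation}
The upper bound extends to unbounded $f$, by truncation and monotone convergence as in \cite[Section 2.1]{HHPS}.

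\subsection{Gradient of the logarithmic heat kernel}
\begin{lemma}[Moving the starting point]\label{lm:chi}
Let $x\ne y$ and assume that $s:=tP(x,y)>0$. Then $\alpha:=P_t(y,\cdot)$ and $\beta:=P_t(x,\cdot)$ satisfy
\[
\sum_z\frac{\alpha(z)^2}{\beta(z)}\ \le\ 1+\frac1s\qquad\text{and}\qquad s\sum_z\alpha(z)\log^2\frac{\alpha(z)}{\beta(z)}\ \le\ \cW(s),
\]
where the sums run over the support of $\alpha$.
\end{lemma}
\begin{proof}
Keeping only the term $y$ in the lower bound of (\ref{poincare}), we get $s(\alpha f-\beta f)^2\le\beta(f^2)$ for all bounded $f$. By duality, $\alpha$ is absolutely continuous with respect to $\beta$, and $\|\alpha/\beta-1\|^2_{L^2(\beta)}\le1/s$. This is the first claim. It implies that
\[
\sum_z\alpha(z)\cosh\left(\log\frac{\alpha(z)}{\beta(z)}\right)\ =\ \frac12\sum_z\left(\frac{\alpha(z)^2}{\beta(z)}+\beta(z)\right)\ \le\ 1+\frac1{2s}\ =\ \cosh\sqrt{\frac{\cW(s)}{s}}.
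\]
The function $v\mapsto\cosh\sqrt v$ is increasing and convex on $\dR_+$, so Jensen's inequality gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $t>0$. We apply (\ref{poincare}) to $y\mapsto\log(P_t(o,y)/\pi(y))$, which is finite at all states accessible from $o$. We have $P_t(o,y)/\pi(y)=P^\star_t(y,o)/\pi(o)$ and $\pi(o)P_t(o,y)P(y,x)=\pi(x)P^\star(x,y)P_t^\star(y,o)$. Therefore,
\begin{eqnarray*}
\sum_o\pi(o)\Varent_o(X_t) & \le & t\sum_{o,y,x}\pi(o)P_t(o,y)P(y,x)\log^2\frac{P_t^\star(y,o)}{P_t^\star(x,o)}\\
& = & \sum_{x}\pi(x)\sum_{y\ne x}tP^\star(x,y)\sum_oP_t^\star(y,o)\log^2\frac{P_t^\star(y,o)}{P_t^\star(x,o)}.
\end{eqnarray*}
Lemma \ref{lm:chi}, applied to $P^\star$, gives (i). For (ii), write $f_t:=P_t(\id,\cdot)$. By (\ref{poincare}),
\[
\Varent_{o}(X_t)\ =\ \Varent_{\id}(X_t)\ \le\ \sum_{z\ne\id}t\mu(z)\sum_xf_t(x)\log^2\frac{f_t(x)}{f_t(xz)}.
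\]
Here $f_t(x)=P_t^\star(\id,x^{-1})$, $f_t(xz)=P_t^\star(z,x^{-1})$ and $\mu(z)=P^\star(z,\id)$, so the lemma applies again.
\end{proof}

\section{Proof of Theorems \ref{th:graph} and \ref{th:dim}}
In this section $P$ is irreducible and reversible, with non-zero off-diagonal entries at least $1/\Delta$. For graphs we take $\Delta=d$. Fix $o$ and set $u_t:=P_t(\cdot,o)$ and $g_t:=-\log u_t\ge0$. By reversibility, $u_t$ is proportional to the density of $X_t$. Define
\[
H_t:=\EE_o[g_t(X_t)],\qquad I_t:=\EE_o[Lg_t(X_t)],\qquad G_t:=2t\,\EE_o[\Gamma g_t(X_t)].
\]
At distance $r$ from $o$ we have $u_t\ge e^{-t}(t/\Delta)^r/r!$, while the distance from $o$ to $X_t$ is at most the number $N_t\sim\mathrm{Poisson}(t)$ of steps. Hence these series converge and may be differentiated term by term, uniformly in $o$ and locally uniformly in $t>0$. Moreover $H_t\to0$ as $t\to0$, uniformly in $o$. In particular, $\frac{\rm d}{{\rm d}t}H_t=I_t$.

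By (\ref{poincare}), $\Varent_o(X_t)\le G_t$. We will bound $G_t$ in terms of $tI_t$ (Section \ref{sec:chain}), and $tI_t$ in terms of $\sqrt{G_t}$ (Section \ref{sec:dim}). At large times, the first step requires a pointwise gradient estimate, with which we begin.

\subsection{A pointwise gradient estimate}
We use the standard maximum principle: if $(L_s)$ is a continuous family of Markov generators with bounded rates and $s\mapsto F_s$ is a $C^1$ curve in $\ell^\infty(\dX)$ with $(\partial_s-L_s)F_s\le0$, then $\sup F_s$ is non-increasing.

\begin{lemma}[One round of smoothing]\label{lm:round}
Let $K\ge1$ and $0<\gamma\le\gamma_0:=10^{-8}/(\Delta K^2)$. There is a time $s\le3200K/\gamma$ such that every $f\colon\dX\to[e^{-K},2]$ with $\Gamma\log f\le\gamma$ satisfies $\Gamma\log P_sf\le\gamma/10$.
\end{lemma}
\begin{proof}
Following M\"unch \cite{M}, we solve $\partial_sw=Lw+\Gamma w$ in $\ell^\infty(\dX)$, with $w_0=\log f$. Let $L_s:=L+2\Gamma(w_s,\cdot)$. This operator has rates $P(x,y)(1+w_s(y)-w_s(x))$, so it is a Markov generator as long as the increments of $w_s$ along edges are at most $1$. We have
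\[
(\partial_s-L_s)\Gamma w=-2\Gamma_2w\le0,\qquad (\partial_s-L_s)w=-\Gamma w,\qquad(\partial_s-L)w\ge0.
\]
Thus $\Gamma w_s\le\gamma$, the increments stay below $\eta:=\sqrt{2\Delta\gamma}<1/2$, and $w_s$ stays in $[-K,\log2]$. In particular the solution is global. The maximum principle applied to $s\Gamma w+w$ now gives
\begin{equation}
\label{decay}
\Gamma w_s\ \le\ 2K/s.
\end{equation}
We next transfer this decay to the linear equation. For $|a|\le1$ we have $|e^a-1-a-a^2/2|\le|a|^3/4$ and $e^a-1-a\le a^2$. Hence
\begin{equation}
\label{compare}
\left|(\partial_s-L)e^w\right|\le\frac{\eta\gamma}{2}\,e^w,\qquad(\partial_s-L)e^{2w}\ge-6\,(\Gamma w)\,e^{2w}.
\end{equation}
Set $\tau:=1600K/\gamma$, $\delta:=\tau/(12K)$ and $v:=P_\tau f$. The first bound in (\ref{compare}) shows that $|w_s-\log P_sf|\le\eta\gamma\tau\le1/4$ for $s\le2\tau$. The second, together with (\ref{decay}), shows that $P_\delta e^{2w_\tau}\le e^{1+2w_{\tau+\delta}}$. Consequently $P_\delta(v^2)\le e^2(P_\delta v)^2$, and the lower bound in (\ref{poincare}) yields
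\[
\frac{\Gamma P_\delta v}{(P_\delta v)^2}\ \le\ \frac{e^2-1}{2\delta}\ \le\ \frac{\gamma}{40}.
\]
In particular, the ratio $r$ of the values of $P_\delta v$ at two adjacent states is at least $1/2$, so that $|\log r|\le2|r-1|$. The claim follows with $s=\tau+\delta$.
\end{proof}

Iterating this gives a discrete, large-time version of Hamilton's gradient estimate \cite{H}.

\begin{lemma}[Gradient estimate]\label{lm:hamilton}
There is a universal constant $c_1$ such that for every integer $K\ge1$, every $t\ge c_1\Delta K^4$ and every $f\colon\dX\to[0,1]$,
\[
\Gamma\log\left(P_tf+e^{-K}\right)\ \le\ c_1K/t.
\]
\end{lemma}
\begin{proof}
At time $s=1/\gamma_0$, (\ref{poincare}) gives $\Gamma\log(P_sf+1)\le\Gamma P_sf\le\gamma_0$. Suppose that $\Gamma\log(P_sf+e^{-k})\le\gamma_0$ for some $k<K$. One round of smoothing divides this bound by $10$, and replacing $e^{-k}$ by $e^{-k-1}$ multiplies it by at most $e^2<10$. After $K$ rounds we thus reach $k=K$. After $j$ further rounds, we obtain $\Gamma\log(P_sf+e^{-K})\le10^{-j}\gamma_0$ at some time
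\[
s\ \le\ \left(3201K^2+400K\cdot10^j\right)/\gamma_0,
\]
which does not depend on $f$. The same bound holds at all later times, since $f$ may be replaced by $P_rf$. For $t\ge6402K^2/\gamma_0$, it remains to take the largest $j$ such that $400K\cdot10^j\le\gamma_0t/2$.
\end{proof}

\subsection{An approximate chain rule}\label{sec:chain}
For a diffusion one would have $G_t=2tI_t$. The following is our substitute.

\begin{proposition}[Approximate chain rule]\label{pr:chain}
The inequality $G_t\le c\,(\Lambda\, tI_t+\Lambda^2)$ holds with $\Lambda=\log\Delta$ for all $t>0$, and with $\Lambda=1$ when $t\ge c\Delta^2(1+H_t)^4$.
\end{proposition}
\begin{proof}
Let $X'$ be obtained from $X_t$ by one step of $P$, and let $\xi:=g_t(X')-g_t(X_t)$. Then $G_t=t\,\EE[\xi^2]$ and $I_t=\EE[\xi]$. By reversibility, the law of $(X',X_t)$ has density $e^{-\xi}$ with respect to that of $(X_t,X')$. Hence $\EE[\xi^2]=\EE[\xi_+^2(1+e^{-\xi})]$ and $\EE[\xi]=\EE[\xi_+(1-e^{-\xi})]$. Since $a\coth(a/2)\le2+a$ for $a>0$, we get, for any $\lambda>0$,
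\begin{equation}
\label{split}
G_t\ \le\ (2+\lambda)\,tI_t+2t\,\EE\left[\xi^2{\bf 1}_{\xi>\lambda}\right].
\end{equation}
The law of $X'$ has density $\psi:=Pu_t/u_t$ with respect to that of $X_t$, and $e^\xi\le\Delta\psi(X')$ whenever $\xi\ne0$. Moreover $t(P_tP)(o,x)=\EE_o[N_t{\bf 1}_{X_t=x}]$, so that $\psi(X_t)=\EE[N_t/t\,|\,X_t]$ and $\EE[(\psi(X_t)-1)^2]\le1/t$. With $\lambda=\log(2\Delta)$, we deduce that
\[
\EE\left[\xi^2{\bf 1}_{\xi>\lambda}\right]\ \le\ \EE\left[\left(\psi\log^2(\Delta\psi){\bf 1}_{\psi>2}\right)(X_t)\right]\ \le\ \frac{c\log^2\Delta}{t}.
\]
This proves the first claim. Similarly, $\EE[\xi_+^4]\le c\Delta\,\EE[\psi^2(X_t)]\le c\Delta$ for $t\ge1$.

For the second claim, let $K:=\lfloor(t/(c_1\Delta))^{1/4}\rfloor$. If the constant in the hypothesis is large enough, then $K\ge4H_t+12$ and $K\ge t^{1/8}/c$. By Lemma \ref{lm:hamilton}, the function $w:=-\log(u_t+e^{-K})$ satisfies $\Gamma w\le c_1K/t$, so its increments are at most $\sqrt{2/K^3}\le1/4$. If $u_t(x)\ge e^{1-K}$, it follows that $u_t\ge u_t(x)/2$ at all neighbours of $x$. Therefore, $\xi>1$ forces $u_t(X_t)<e^{1-K}$, and hence $w(X_t)\ge K-2$.

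We bound the probability of this event by the usual iteration of the Poincar\'e inequality. Let $a\ge2H_t$ and $b:=\sqrt{8c_1K}$. Since $w\le g_t$, Markov's inequality gives $\PP(w(X_t)\le a)\ge1/2$. Applying (\ref{poincare}) to $(w-a)_+\wedge b$, we find
\[
\frac{b^2}{2}\,\PP\left(w(X_t)\ge a+b\right)\ \le\ 2c_1K\,\PP\left(w(X_t)\ge a-1\right).
\]
Thus $\PP(w(X_t)\ge2H_t+i(b+1))\le2^{-i}$ for all integers $i\ge0$, and so $\PP(\xi>1)\le2e^{-\sqrt K/c}$. By Cauchy-Schwarz and $\Delta\le t$,
\[
t\,\EE\left[\xi^2{\bf 1}_{\xi>1}\right]\ \le\ c\,t^{3/2}\exp\left(-t^{1/16}/c\right)\ \le\ c.
\]
We conclude by taking $\lambda=1$ in (\ref{split}).
\end{proof}

\subsection{Entropy production}\label{sec:dim}
\begin{proposition}[Three effective dimensions]\label{pr:dim}
The inequality $(tI_t)^2\le D\,G_t$ holds
\begin{enumerate}[(i)]
\item always, with $D=H_t$;
\item in the setting of Theorem \ref{th:dim}, with $D=n$;
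\item in the setting of Theorem \ref{th:graph}, with $D=4d^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to prove that $t(LP_tf)^2(o)\le D\,P_t\Gamma f(o)$ for bounded $f$. We may then take $f=g_t\wedge k$ and let $k\to\infty$.

(i) For $0<s<t$, let $h:=P_s(o,\cdot)/\pi$ and $\varphi:=P_{t-s}f$. By reversibility,
\begin{eqnarray*}
LP_tf(o) & = & -\frac12\sum_{x,y}\pi(x)P(x,y)(h(y)-h(x))(\varphi(y)-\varphi(x)),\\
I_s & = & \frac12\sum_{x,y}\pi(x)P(x,y)(h(y)-h(x))\log\frac{h(y)}{h(x)}.
\end{eqnarray*}
We apply Cauchy-Schwarz, the inequality $\frac{(a-b)^2}{a+b}\le\frac{a-b}{2}\log\frac ab$, and then (\ref{commute}). This gives
\[
(LP_tf)^2(o)\ \le\ I_s\,P_s\Gamma\varphi(o)\ \le\ I_s\,P_t\Gamma f(o),
\]
and it remains to integrate over $s$.

(ii) Let $R$ be a polynomial in $L$ such that $(Rf)^2\le n\,\Gamma_2f$ for all bounded $f$. By (\ref{commute}) and Jensen's inequality,
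\begin{equation}
\label{R}
2t\,(RP_tf)^2\ \le\ n\,P_t\Gamma f.
\end{equation}
The case $R=L$ proves the claim.

(iii) The Cauchy-Schwarz inequality for the non-negative form $\Gamma_2(\cdot)(x)$, applied to $f$ and ${\bf 1}_x$, gives $(Rf)^2\le d(d+3)\Gamma_2f$ with $R=L-\frac d2L^2$. This is the second-order coercivity estimate of \cite[Section 3.1]{GHH}, in our normalization. So (\ref{R}) holds with $n=d(d+3)$. On the other hand, (\ref{poincare}) and two uses of $(L\varphi)^2\le2\Gamma\varphi$ give
\[
t\,(L^2P_tf)^2\ \le\ 2t\,\Gamma P_tLf\ \le\ P_t\left((Lf)^2\right)\ \le\ 2P_t\Gamma f.
\]
Since $L=R+\frac d2L^2$, we obtain $t(LP_tf)^2\le(2d^2+3d)P_t\Gamma f\le4d^2P_t\Gamma f$.
\end{proof}

To use (i), we need to bound the entropy. A logarithmic bound with sharp leading coefficient is obtained in \cite{DLZ}. We need one with an explicit dependence on $d$.

\begin{lemma}[Entropy growth]\label{lm:entropy}
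In the setting of Theorem \ref{th:graph}, $H_t\le d+d\log(1+t/d)$.
\end{lemma}
\begin{proof}
Let $H_t(x)$ be the Shannon entropy of $P_t(x,\cdot)$, so that $H_t=H_t(o)$ by symmetry of $P$. The backward Kolmogorov equation gives
\[
(\partial_t-L)H_t(x)\ =\ \sum_{y\ne x}P(x,y)\sum_zP_t(y,z)\log\frac{P_t(y,z)}{P_t(x,z)}.
\]
By Jensen's inequality and the first part of Lemma \ref{lm:chi}, this is at most $\log(1+d/t)$. The maximum principle yields $H_t\le\int_0^t\log(1+d/s)\,{\rm d}s=t\log(1+d/t)+d\log(1+t/d)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:graph} and \ref{th:dim}]
Propositions \ref{pr:chain} and \ref{pr:dim} give $G_t\le c(\Lambda\sqrt{DG_t}+\Lambda^2)$. As $G_t<\infty$, we deduce that
\[
\Varent_o(X_t)\ \le\ G_t\ \le\ c\,\Lambda^2(1+D).
\]
For graphs, Lemma \ref{lm:entropy} shows that $\Lambda=1$ is allowed for $t\ge cd^7$. The choice $D=n$ proves Theorem \ref{th:dim}.

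For Theorem \ref{th:graph}, we take $\Lambda=\log d$ and $D=H_t\le cd\log d$ when $t<cd^7$. When $t\ge cd^7$, we take $\Lambda=1$ and $D=\min\{H_t,4d^2\}$. Since $\log^3d\le cd$, this gives the first bound. Finally, for $T\ge cd^7$, Proposition \ref{pr:chain} yields
\[
\int_T^{T^2}G_t\,\frac{{\rm d}t}{t}\ \le\ c\int_T^{T^2}\left(I_t+\frac1t\right){\rm d}t\ \le\ c\left(H_{T^2}+\log T\right)\ \le\ c\,d\log T.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:counter}}
From its root, the walk on a binary tree of depth $N$ reaches a varentropy of order $N$, but it is negatively curved. We identify the $n$-th level with $\dZ/2^n\dZ$ and repair the curvature by adding very fast horizontal moves $\pm2^j$, which do not affect the law of $X_t$. Keeping all of them would make the degree of order $N$. However, a move can be switched on or off from one level to the next in the presence of a slightly shorter and much faster one. Keeping the degree small then becomes a pebble game.

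\subsection{A pebble game}
Fix $k\ge1$ and a large integer $M$, and set $m:=2^k$ and $N:=mM^k$. The following schedule is built from Bennett's reversible pebbling strategy \cite{Be}.

\begin{lemma}[Schedule]\label{lm:pebble}
There are sets $S_0,\ldots,S_N\subseteq\{0,\ldots,N-1\}$ and \emph{pivots} $p_n\in S_n\cap S_{n+1}$, $0\le n<N$, such that:
\begin{enumerate}[(a)]
\item $S_n$ contains every $j\in\{0,\ldots,N-1\}$ with $j\ge n-1$;
\item $S_n$ and $S_{n+1}$ agree outside $\{p_n+1,\ldots,p_n+m\}$;
\item $|S_n\cap[0,n)|\le C_kM$, where $C_k$ depends only on $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Think of $S_n$ as the set of pebbled positions after $n$ steps. Initially all positions are pebbled. Call position $mr$ \emph{site} $r$, and call the steps $n\to n+1$ with $ms\le n<m(s+1)$ \emph{day} $s$. Rule (b) allows us to toggle site $r+1$ in one step when site $r$ is pebbled. Site $0$ will always be pebbled, and serves as the pivot of idle steps.

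If site $r$ is pebbled and the sites strictly between $r$ and $r+M^i$ are empty, then site $r+M^i$ can be toggled in at most $(2M)^i$ steps. This uses at most $iM$ temporary pebbles at a time, all placed in between and then removed. Indeed, by induction on $i$, we pebble $r+M^{i-1},\ldots,r+(M-1)M^{i-1}$ in turn, toggle $r+M^i$, and remove those $M-1$ pebbles in reverse order.

The first step of day $s\ge1$ clears all positions strictly between sites $s-1$ and $s$, with site $s-1$ as pivot. The other $m-1$ steps of each day are shared among workers $0,\ldots,k-1$, worker $i$ receiving $2^i$ of them. Worker $i$ empties the open intervals of sites $(\ell M^{i+1},(\ell+1)M^{i+1})$, $\ell\ge0$. The $\ell$-th interval is treated during the $M^{i+1}$ days starting on day $(\ell+1)M^{i+1}+\lambda_i$, where $\lambda_0:=0$ and $\lambda_i:=M+\cdots+M^i$. We stop after $N$ steps.

When a job starts, the lower workers have finished inside its interval, so only the multiples of $M^i$ are pebbled there. They are removed from right to left in at most $M(2M)^i=2^iM^{i+1}$ steps, which is the number available. The left endpoint stays pebbled meanwhile, since any interval containing it also contains the current one and is treated later. Similarly, site $s-1$ is untouched at the start of day $s$. Thus (b) holds, and so does (a), because only positions below $ms$ change on day $s$.

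Finally, consider the pebbles below position $m(s+1)$ on day $s$. At most $2m$ are not on sites, and at most $k^2M$ are temporary. If $M^i$ is the largest power of $M$ dividing $r\ge1$, the original pebble on site $r$ is removed before day $r+3M^{i+1}$. So at most $3M$ of these remain for each $i<k$. This proves (c).
\end{proof}

\subsection{Construction of the chain}
Let $\dX:=\{(n,a)\colon0\le n\le N,\ a\in\dZ/2^n\dZ\}$. This is a binary tree, the parent of $(n+1,a)$ being $(n,a\bmod2^n)$. The group $\dZ$ acts on it by the automorphisms $(n,a)+g:=(n,a+g)$. Set $q_n:=1-n\sigma$ for $0\le n<N$, where $\sigma:=N^{-3}$, and $q_n:=0$ otherwise.

Let $(Y_t)$ be the birth-and-death chain on $\{0,\ldots,N\}$ which jumps from $n$ to $n+1$ at rate $2q_n$ and to $n-1$ at rate $q_{n-1}$. Fix a function $\theta\ge0$ on $\{0,\ldots,N\}$ whose image under the generator of $Y$ equals $1$ at every $n\ge1$. One may take a constant minus the expected hitting time of $0$.

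The construction depends on parameters $A_j,B_j\ge1$ and $\varepsilon_j\in(0,1/2]$, for $0\le j<N$. From a state $x$ at level $n$, there are two kinds of moves, whose rates add up if their targets coincide.
\begin{itemize}
\item \emph{Horizontal moves.} For $j\in S_n$, go to each of $x\pm2^j$ at rate $A_j+B_j\theta(n)$.
\item \emph{Vertical moves.} Let $y_0$ be a tree neighbour of $x$, let $\ell$ and $\ell+1$ be the levels joined by this edge, and let $p:=p_\ell$. At rate $q_\ell(1-\varepsilon_p)$, go to $y_0$ (a \emph{main} move). At rate $q_\ell\varepsilon_p$, go to $y_0+U2^p$, with $U$ uniform on $\{-2^m,\ldots,2^m\}$ (an \emph{auxiliary} move).
\end{itemize}
These rates are symmetric and invariant under the action of $\dZ$. We work directly with the corresponding generator $L$. Dividing it by a large constant turns it into $P-\mathrm{Id}$, and affects neither the sign of the curvature nor $\sup_t\Varent_o(X_t)$. The moves $\pm2^j$ with $j\ge n$ are trivial at level $n$, so by (c) the degree is at most
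\[
d\ :=\ 2C_kM+3(2^{m+1}+1).
\]

\begin{lemma}[Large varentropy]\label{lm:large}
Let $o$ be the root and $t=N/2$. If $M$ is large enough, then $\Varent_o(X_t)\ge N/3$, whatever the parameters.
\end{lemma}
\begin{proof}
The level of $X_t$ evolves as $Y_t$, and by $\dZ$-invariance, $X_t$ is uniform given its level. So the information content is $Y_t\log2-\log\nu(Y_t)$, where $\nu$ is the law of $Y_t$. The last term has second moment $O(\log^2N)$, since $\nu$ has $N+1$ atoms.

Couple $Y$ with the walk on $\dZ$ with rates $2$ and $1$. The number of jumps suppressed at $0$ is tight, by transience. With probability $1-o(1)$, no other jump is suppressed before time $N/2$, because $1-q_n\le N^{-2}$ for $0\le n<N$ and level $N$ is not reached. Hence $(Y_t-N/2)/\sqrt N$ converges in law to a Gaussian with variance $3/2$. By Fatou's lemma, $\Var(Y_t)\ge N$ for large $N$, and the claim follows since $\log^22>1/3$.
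\end{proof}

Since $N=mM^k$, Theorem \ref{th:counter} follows from Lemma \ref{lm:large} and the next proposition.

\subsection{Bakry-\'Emery curvature}
\begin{proposition}[Non-negative curvature]
The parameters can be chosen so that $\Gamma_2\ge0$.
\end{proposition}
\begin{proof}
In this proof, $C$ and $\kappa$ are positive constants which may depend on $k$, $M$ and $\theta$, but not on the parameters, the test function, or the number $\delta\in(0,1)$ to be chosen below. Fix a state $x$ at level $n$ and a function $f$ with $f(x)=0$. Write $\langle F\rangle$ for the sum of $F(y)$ over the vertical moves $x\to y$, weighted by their rates. For $g\in\dZ$, set
\[
a_g:=f(x+g),\qquad b_g(y):=f(y+g)-f(y).
\]
Let $r_x(g)$ be the rate of the horizontal move $g$ from $x$, and let $L^h,L^v$ be the horizontal and vertical parts of $L$. By $\dZ$-invariance we have, at the point $x$,
\begin{align*}
L^h\Gamma^vf&=\tfrac12\textstyle\sum_gr_x(g)\left\langle(f+b_g-a_g)^2-f^2\right\rangle, & 2\Gamma^h(f,L^vf)&=\textstyle\sum_gr_x(g)\,a_g\left\langle b_g-a_g\right\rangle,\\
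L^v\Gamma^hf&=\tfrac12\textstyle\sum_g\left\langle r_y(g)b_g^2-r_x(g)a_g^2\right\rangle, & 2\Gamma^v(f,L^hf)&=\textstyle\sum_g\left\langle f\left(r_y(g)b_g-r_x(g)a_g\right)\right\rangle.
\end{align*}
Combining these four identities gives
\begin{equation}
\label{decomp}
2\Gamma_2f=2\Gamma_2^vf+2\Gamma_2^hf+\sum_g\left\langle r_x(g)(b_g-a_g)^2+\left(r_y(g)-r_x(g)\right)\left(\tfrac12b_g^2-fb_g\right)\right\rangle.
\end{equation}
On level $n$, $L^h$ generates an Abelian random walk. By the formula in \cite[Section 2.1]{HHPS},
\begin{equation}
\label{horizontal}
2\Gamma_2^hf=\frac12\sum_{g,g'}r_x(g)r_x(g')\left(a_{g+g'}-a_g-a_{g'}\right)^2\ \ge\ \sum_{j\in S_n}A_j\left(a_{2^j}+a_{-2^j}\right)^2.
\end{equation}
We will estimate everything in terms of
\[
V:=\langle f^2\rangle,\qquad E_j:=a_{2^j}^2+a_{-2^j}^2,\qquad D_j:=\left(a_{2^j}+a_{-2^j}\right)^2+\sum_{g=\pm2^j}\left\langle(b_g-a_g)^2\right\rangle.
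\]
There are at most two vertical \emph{directions} from $x$: towards the children, with pivot $p_n$, and towards the parent, with pivot $p_{n-1}$. For a direction with pivot $p$, let $\Omega$ be the maximum of $(f(y_0+l2^p)-f(y_0))^2$ over $|l|\le2^m$ and over the tree neighbours $y_0$ in that direction. Every such state $y_0+l2^p$ is reached from $x$ at rate at least $\varepsilon_p/C$. Telescoping in steps of $\pm2^p$ therefore gives
\begin{equation}
\label{pin}
\Omega\ \le\ C\left(E_p+D_p/\varepsilon_p\right).
\end{equation}
Note also that $f(y)^2\le C(V+\Omega)$ for every move $y$ in that direction.

\medskip
\noindent\emph{Step 1: persistent moves.} Let $j\in S_n$, and pretend for now that $j$ also belongs to $S_{n\pm1}$. Write $\nabla\theta$ for the increment of $\theta$ along a vertical move. By (\ref{horizontal}), the moves $\pm2^j$ contribute to (\ref{decomp}) at least
\[
A_jD_j+B_j\sum_{g=\pm2^j}\left\langle\nabla\theta\left(\tfrac12b_g^2-fb_g\right)\right\rangle\ \ge\ A_jD_j+\frac{B_j}{2}E_j-CB_j\left(D_j+\sqrt{E_jD_j}+\sqrt{VD_j}\right).
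\]
Here we replaced $b_g$ by $a_g$ and used $E_j\langle\nabla\theta\rangle=E_j$. This identity holds by the choice of $\theta$ if $n\ge1$, and because $E_j=0$ if $n=0$. Provided that
\begin{equation}
\label{A}
A_j\ \ge\ CB_j^2/\delta,
\end{equation}
we have $B_j\theta\le A_j/4$, and the contribution is at least $\frac78A_jD_j+\frac14B_jE_j-\delta V$.

\medskip
\noindent\emph{Step 2: switched moves.} Consider a direction with pivot $p$, leading to level $n'$. Let $i$ belong to exactly one of $S_n$ and $S_{n'}$, and let $g=\pm2^i$. For each vertical move in that direction, Step 1 missed the term
\[
\pm\rho\left(\tfrac12b_g^2-fb_g\right),\qquad\text{where}\quad\rho:=A_i+B_i\theta(n')\le\tfrac54A_i.
\]
The sign is $+$ if $i\notin S_n$ and $-$ if $i\in S_n$. In the second case we add $\frac34A_i(b_g-a_g)^2$ to this term. This is borrowed from $\frac78A_iD_i$, and leaves at least $\frac18A_iD_i$ in total. In both cases we obtain a strictly convex quadratic function of $b_g$, whose minimum is at least $-CA_i(f^2+{\bf 1}_{i\in S_n}E_i)$. The auxiliary moves have total rate at most $2\varepsilon_p$, so they contribute at least
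\[
-C\varepsilon_pA_i\left(V+\Omega+{\bf 1}_{i\in S_n}E_i\right).
\]
For the main moves, (b) gives $p<i\le p+m$, so that $b_g^2\le\Omega$. They thus contribute at least $-\delta V-CA_i^2\Omega/\delta$.

\medskip
\noindent\emph{Step 3: vertical moves.} Let $q(\cdot,\cdot)$ denote the vertical rates, and $Q(\cdot)$ their row sums, which do not depend on the parameters. Expanding the definition of $\Gamma_2^v$ gives
\[
4\Gamma_2^vf=\sum_{y,z}q(x,y)q(y,z)\left(f(z)-2f(y)\right)^2-\left\langle\left(Q(x)+Q\right)f^2\right\rangle+2\langle f\rangle^2.
\]
In the first sum, we keep only the pairs of main moves which return to level $n$, and we then replace every $\varepsilon_p$ by $0$ in the whole expression. The result is a quadratic form $T$ in the values of $f$ at the children, the parent and the sibling of $x$. Suppose that $f$ equals $\alpha$ at both children, $\beta$ at the parent and $0$ at the sibling. Then
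\[
T=2q_n(5q_n-2q_{n+1}-q_{n-1})\alpha^2+q_{n-1}(7q_{n-1}-q_{n-2}-2q_n)\beta^2+8q_nq_{n-1}\alpha\beta.
\]
For $n\in\{0,N\}$ only one variable is present, and its coefficient is positive. Otherwise the two diagonal coefficients are at least $2q_n(2q_{n-1}-\sigma)$ and $q_{n-1}(4q_n+5\sigma)$, so the determinant is at least $2q_nq_{n-1}\sigma(10q_{n-1}-4q_n-5\sigma)>0$. Thus $T$ is positive definite on this subspace.

The distance to this subspace is controlled by $D_n$ and $D_{n-1}$. Indeed, the two children differ by $2^n$ and $a_{2^n}=0$, so the squared difference of their values is at most $CD_n$. The sibling is $x+2^{n-1}=x-2^{n-1}$, so its squared value is at most $D_{n-1}$. Restoring the $\varepsilon_p$, we conclude that
\[
2\Gamma_2^vf\ \ge\ \kappa V-C(D_{n-1}+D_n)-C\sum_{\rm directions}\left(\varepsilon_pV+\Omega\right),
\]
with the convention $D_{-1}=D_N=0$.

\medskip
\noindent\emph{Step 4: choice of the parameters.} Let $\bar A_p:=1+\sum_{i>p}A_i$. We add up the three steps and use (\ref{pin}), together with (a) for the terms $D_{n-1}$ and $D_n$. Under (\ref{A}), we obtain
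\begin{eqnarray*}
2\Gamma_2f(x) & \ge & (\kappa-C\delta)V+\sum_{j\in S_n}\left[\left(\frac{A_j}{8}-C\right)D_j+\frac{B_j}{4}E_j\right]\\
& & -\ C\sum_{\rm directions}\left[\varepsilon_p\bar A_p\left(V+\sum_{j\in S_n}E_j\right)+\frac{\bar A_p^2}{\delta}\left(E_p+\frac{D_p}{\varepsilon_p}\right)\right].
\end{eqnarray*}
Both pivots belong to $S_n$, and $\bar A_p$ only involves indices larger than $p$. First fix $\delta\le\kappa/(2C)$. Then, for $j=N-1,\ldots,0$ in this order, choose
\begin{enumerate}
\item $\varepsilon_j$ so small that $2C\varepsilon_j\bar A_j\le\min\{\kappa/2,1/8\}$;
\item $B_j\ge1+8C\bar A_j^2/\delta$;
\item $A_j$ so large that (\ref{A}) holds and $A_j/8\ge C+2C\bar A_j^2/(\delta\varepsilon_j)$.
\end{enumerate}
The coefficients of $V$, $E_j$ and $D_j$ are then all non-negative. These choices do not depend on $x$ or $f$, so the proof is complete.
\end{proof}

\end{document}
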